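# A Short Proof of the Recovery Thresholds of $\ell_p$-minimization ($0\le p\le 1$)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse vector in $\mathbb R^n$ can often be reconstructed from $m<n$ Gaussian measurements by $\ell_p$-minimization. Wang, Xu and Tang found the sharp thresholds of the sparsity ratio as $m/n\to1$. The strong threshold falls from $1/2$ to $0.239\ldots$ as $p$ goes from $0$ to $1$, and the weak threshold equals $2/3$ for every $p<1$. We give a short, self-contained proof of both results, including sharpness and exponential probability bounds. The proof draws a single Gaussian vector from the null space and applies a ratio of volumes and the scalar Chernoff bound. It uses no nets, order statistics, isoperimetry or Gaussian comparison theorems, and it treats $p=0$ together with the other exponents. The same method gives the sectional threshold $1/2$, the weak threshold $1$ of $\ell_1$-minimization, and a positive recovery bound for every fixed $m/n$.

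## I. Introduction

Let $A$ be an $m\times n$ matrix with i.i.d. $\mathcal N(0,1)$ entries, where $\alpha=m/n<1$. Suppose that we observe $y=Ax$ for an unknown vector $x$ whose support $T=\{i:x_i\ne0\}$ is small. For $p\in[0,1]$, $\ell_p$-minimization estimates $x$ by solving
$$
\min_{x'\in\mathbb R^n}\ \|x'\|_p^p:=\sum_i|x_i'|^p\qquad\text{s.t.}\qquad Ax'=y. \tag{1}
$$
We set $|t|^0=1$ for $t\neq0$ and $0^0=0$, so that $p=0$ asks for the sparsest solution. The vector $x$ is *recovered* if it is the only minimizer of (1).

*Strong* recovery concerns all vectors with at most $\rho n$ nonzero entries. *Sectional* recovery concerns all vectors with one prescribed support, and *weak* recovery prescribes the signs as well. The main result of Wang, Xu and Tang [1, Theorems 5 and 6] identifies the critical values of $\rho$ as $\alpha\to1$. For strong recovery it is an explicit decreasing function $\rho^*(p)$. For weak recovery it is $2/3$ whenever $p<1$.

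The proof in [1], like that of the decoding version [2], follows the treatment of $p=1$ by Dwork, McSherry and Talwar [3]. It estimates the mean of a sum of order statistics and derives concentration from Gaussian isoperimetry. It then takes a union bound over a net and expands an arbitrary vector in an infinite series of net points. Weak recovery needs a second pass through this series that keeps track of signs. Karmalkar and Price [4] rederive the threshold for $p=1$, again with sorted sums and an expansion in net points, and they also discuss $p<1$.

Other approaches use deeper tools and give more information at fixed $\alpha$. Donoho [5] counts faces of projected polytopes for $p=1$. Stojnic [6] bounds the $\ell_p$ thresholds through Gordon's escape theorem [7]. Montanari and Zhou [8] determine how far from Gaussian the coordinates of a vector in a random subspace can be.

The contribution of this paper is a simpler proof, which rests on two observations.

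1. The null space contains a random vector $u$ whose entries are exactly i.i.d. $\mathcal N(0,1)$. If some null vector obstructs recovery, then $u$ points in nearly the same direction with probability at least $e^{-O(n-m)}$.
2. Every obstruction $v$ satisfies a single inequality $\sum_i\varphi_i(v_i)\ge0$ whose left side has negative Gaussian mean below the threshold. This holds even for strong recovery, where the support is not fixed. Hence $u$ is near an obstruction with probability at most $e^{-cn}$.

Comparing the two probabilities proves recovery when $\alpha$ is close to $1$. Above the threshold, $u$ is itself an obstruction. The argument replaces Lemmas 1–4, Corollaries 1–2 and both series estimates of [1]. It also covers $p=0$, which is included in the statement of [1, Theorem 6] although the series $\sum_j\gamma^{jp}$ used to prove it diverges there.

The individual devices are classical. Averaging volumes over a random subspace is the idea of Szarek's proof of Kashin's theorem [9]; see also Klartag and Vershynin [10]. The envelope in Lemma 3 is Moreau's [11], and similar coordinatewise maxima occur in [6]. Inequality (8) is a form of the variational formula for upper tail sums [12]. No result from these works is assumed below.

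Section II derives the null space conditions. Section III proves the strong and weak thresholds. Sections IV and V contain short supplements on fixed $\alpha$ and on the two remaining thresholds, and Section VI concludes.

## II. Null Space Conditions for Successful Recovery

Write $V$ for the null space of $A$. Fix $T\subseteq\{1,\dots,n\}$. Let $\mathcal C$ consist either of all vectors with support $T$ (*free signs*), or of those that also have given signs $\sigma_i\in\{\pm1\}$ on $T$ (*fixed signs*). Put $h_i(t)=-|t|^p$ for $i\notin T$, and for $i\in T$ put
$$
h_i(t)=\begin{cases}
|t|^p & \text{for free signs},\\
|t|^p\,\mathbf 1\{\sigma_it<0\} & \text{for fixed signs and } p<1,\\
-\sigma_it & \text{for fixed signs and } p=1.
\end{cases} \tag{2}
$$
Let $H(v)=\sum_ih_i(v_i)$. For free signs, $H(v)=\|v_T\|_p^p-\|v_{T^c}\|_p^p$. The next lemma collects what we need of the known null space conditions [1], [13].

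**Lemma 1.** *If $H(v)<0$ for every nonzero $v\in V$, then every $x\in\mathcal C$ is recovered. If $H(v)>0$ for some $v\in V$, then some $x\in\mathcal C$ is not recovered.*

*Proof.* The feasible points of (1) are $x+v$ with $v\in V$, so it suffices to show that
$$
H(v)=\sup_{x\in\mathcal C}\big(\|x\|_p^p-\|x+v\|_p^p\big).
$$
The coordinates of $x$ vary independently. We therefore check that $h_i(t)$ is the supremum of $|a|^p-|a+t|^p$ over the allowed values $a$ of $x_i$.

This is clear if $i\notin T$ or $t=0$. Otherwise, subadditivity of $|\cdot|^p$ bounds the difference by $|t|^p$, with equality at $a=-t$. That value is allowed unless the signs are fixed and $\sigma_it>0$. In this last case the difference is $|a|^p-(|a|+|t|)^p$. It equals $-|t|$ for $p=1$, and for $p<1$ it is nonpositive and tends to $0$ as $|a|\to\infty$. ∎

## III. Recovery Thresholds as $m/n\to1$

Throughout, $X\sim\mathcal N(0,1)$ and $\mu=E|X|^p>0$. A *cone* is a subset of $\mathbb R^n\setminus\{0\}$ closed under multiplication by positive scalars. It need not be convex.

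Almost surely $\dim V=n-m$. Given $A$, draw $w$ uniformly from the Euclidean unit ball of $V$. Independently, let $R$ be distributed as the length of a standard Gaussian vector in $\mathbb R^n$, and set
$$
u=R\,\frac{w}{\|w\|_2}\in V.
$$
For any fixed orthogonal $Q$, the matrix $AQ^{\mathsf T}$ has the law of $A$ and has null space $QV$. Thus $Qw$ has the law of $w$, and the direction of $w$ is uniform on the sphere. It follows that *the entries of $u$ are i.i.d. $\mathcal N(0,1)$*.

**Lemma 2.** *Let $K$ be a cone and $L\ge1$. Let $D$ be a Borel set containing every $y\in\mathbb R^n$ such that $\|y-v\|_2\le\|y\|_2/L$ for some $v\in K$. Then*
$$
P(V\cap K\neq\emptyset)\le(L+2)^{n-m}\,P(u\in D).
$$

*Proof.* Fix $A$ for which $V$ contains a unit vector $v_0\in K$, and let $r=1/(L+2)$. The ball in $V$ with center $(1-r)v_0$ and radius $r$ lies inside the unit ball, so $w$ falls in it with probability $r^{n-m}$. When this happens, $\|w\|_2\ge1-2r=Lr$, and hence
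$$
\|w-(1-r)v_0\|_2\le r\le\|w\|_2/L.
$$
Multiplying by $R/\|w\|_2$ shows that $u\in D$. Thus $V\cap K\ne\emptyset$ implies $P(u\in D\mid A)\ge r^{n-m}$. Markov's inequality finishes the proof. ∎

We use the Chernoff bound in the following form. Let $Y_1,\dots,Y_n$ be independent, with laws taken from a fixed finite list, each having a finite moment generating function near $0$. For every $\epsilon>0$ there is $c>0$, depending only on $\epsilon$ and the list, such that
$$
P\Big(\sum_i(Y_i-EY_i)\ge\epsilon n\Big)\le e^{-cn}. \tag{3}
$$
Indeed, $\ln Ee^{\lambda(Y_i-EY_i)}=o(\lambda)$ as $\lambda\to0$. Some $\lambda>0$ therefore makes this at most $\lambda\epsilon/2$ for the whole list, and Markov's inequality gives $c=\lambda\epsilon/2$. Lower tails follow by changing signs.

The next lemma reduces each threshold to the sign of an expectation.

**Lemma 3.** *Let $\eta>0$, and let $\mathcal F$ be a finite set of functions $\varphi:\mathbb R\to\mathbb R$ that are continuous away from $0$ and satisfy $|\varphi(t)|\le C+|t|$ for some constant $C$. There are $\alpha_0\in(0,1)$ and $c>0$, depending only on $\eta$ and $\mathcal F$, with the following property. If $\alpha\ge\alpha_0$, and if a cone $K$ and functions $\varphi_1,\dots,\varphi_n\in\mathcal F$ satisfy*
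$$
\sum_i\varphi_i(v_i)\ge0\ \text{ for all }v\in K,\qquad\sum_iE\varphi_i(X)\le-\eta n,
$$
*then $P(V\cap K\ne\emptyset)\le e^{-cn}$.*

*Proof.* For $\varphi\in\mathcal F$ and $L\ge1$, define
$$
\varphi^L(t)=\frac{t^2}{L}+\sup_{s\in\mathbb R}\big\{\varphi(s)-L(s-t)^2\big\}. \tag{4}
$$
As a supremum of continuous functions of $t$, this is Borel. The expression in braces is at most $C+|t|+|s-t|-L(s-t)^2$, so
$$
\varphi(t)\le\varphi^L(t)\le C+1+|t|+t^2. \tag{5}
$$
The same estimate shows that, for each $\delta>0$, the supremum over $|s-t|\ge\delta$ tends to $-\infty$ as $L\to\infty$. Hence $\varphi^L(t)\to\varphi(t)$ for every $t\ne0$. By dominated convergence, we can fix $L$ with $E\varphi^L(X)\le E\varphi(X)+\eta/2$ for all $\varphi\in\mathcal F$.

Let $D=\{y:\sum_i\varphi_i^L(y_i)\ge0\}$. If $v\in K$ and $\|y-v\|_2\le\|y\|_2/L$, then taking $s=v_i$ in (4) gives
$$
\sum_i\varphi_i^L(y_i)\ge\frac{\|y\|_2^2}{L}+\sum_i\varphi_i(v_i)-L\|y-v\|_2^2\ge0.
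$$
So Lemma 2 applies to $D$.

The sum $\sum_i\varphi_i^L(u_i)$ has independent terms and mean at most $-\eta n/2$. By (5) and (3), $P(u\in D)\le e^{-2cn}$ for some $c>0$. Therefore
$$
P(V\cap K\ne\emptyset)\le(L+2)^{(1-\alpha)n}e^{-2cn},
$$
which is at most $e^{-cn}$ once $1-\alpha\le c/\ln(L+2)$. ∎

### A. Strong Recovery

For $z\ge0$, let
$$
G_p(z)=E\big[\operatorname{sgn}(|X|-z)\,|X|^p\big].
$$
This function decreases continuously and strictly from $\mu$ to $-\mu$, so it has a unique zero $z_p>0$. The threshold of [1] is
$$
\rho^*(p)=P(|X|>z_p). \tag{6}
$$

**Proposition 1.** *The function $\rho^*$ is continuous and strictly decreasing on $[0,1]$, with $\rho^*(0)=1/2$ and $\rho^*(1)=P(|X|>\sqrt{2\ln2})=0.239\ldots$*

*Proof.* For $q>p$, subtracting $z_p^{q-p}G_p(z_p)=0$ gives
$$
G_q(z_p)=E\big[\operatorname{sgn}(|X|-z_p)\,|X|^p\,(|X|^{q-p}-z_p^{q-p})\big]>0.
$$
Hence $z_q>z_p$. Since $G_p(z)$ is continuous in $p$ and strictly decreasing in $z$, its zero is continuous in $p$. The endpoint values follow from $G_0(z)=2P(|X|>z)-1$ and $G_1(z)=\sqrt{2/\pi}\,(2e^{-z^2/2}-1)$. ∎

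**Theorem 1.** *Let $p\in[0,1]$ and $\rho\in(0,1)$. The constants below depend only on $p$ and $\rho$.*

*(a) If $\rho<\rho^*(p)$, there are $\alpha_0\in(0,1)$ and $c>0$ such that, whenever $\alpha\ge\alpha_0$, with probability at least $1-e^{-cn}$ every vector with at most $\rho n$ nonzero entries is recovered.*

*(b) If $\rho>\rho^*(p)$, there is $c>0$ such that, for every $m<n$, with probability at least $1-2e^{-cn}$ some vector with at most $\rho n$ nonzero entries is not recovered.*

*Proof.* (a) Put $\tau=(z_p)^p>0$ and
$$
\varphi(t)=\big||t|^p-\tau\big|-(1-2\rho)\tau. \tag{7}
$$
For every $v$ and every $T$ with $|T|\le\rho n$,
$$
\begin{aligned}
\|v_T\|_p^p-\|v_{T^c}\|_p^p
&=\sum_{i\in T}(|v_i|^p-\tau)+\sum_{i\notin T}(\tau-|v_i|^p)-(n-2|T|)\tau\\
&\le\sum_i\varphi(v_i).
\end{aligned} \tag{8}
$$
Let $K$ be the cone of nonzero $v$ for which the left side is nonnegative for some such $T$. Then $\sum_i\varphi(v_i)\ge0$ on $K$. Since $G_p(z_p)=0$,
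$$
E\big||X|^p-\tau\big|=E\big[\operatorname{sgn}(|X|-z_p)(|X|^p-\tau)\big]=(1-2\rho^*(p))\,\tau.
$$
Thus $E\varphi(X)=-2\tau(\rho^*(p)-\rho)<0$. By Lemma 3 with $\mathcal F=\{\varphi\}$, the null space misses $K$ with probability at least $1-e^{-cn}$ when $\alpha\ge\alpha_0$. On that event, Lemma 1 applies to every $T$ with $|T|\le\rho n$.

(b) Choose $z\in(0,z_p)$ with $P(|X|>z)<\rho$, and note that $G_p(z)>0$. Let $T=\{i:|u_i|>z\}$. Two applications of (3) show that, with probability at least $1-2e^{-cn}$,
$$
|T|\le\rho n\qquad\text{and}\qquad\|u_T\|_p^p-\|u_{T^c}\|_p^p=\sum_i\operatorname{sgn}(|u_i|-z)|u_i|^p>0.
$$
Since $u\in V$, Lemma 1 gives a vector with support $T$ that is not recovered. ∎

### B. Weak Recovery

Once the support and signs are prescribed, $H$ already has the form required by Lemma 3.

**Theorem 2.** *Let $p\in[0,1)$ and $\rho\in(0,1)$. Fix a support $T$ and a sign pattern on it, and let $\mathcal C$ be the set of vectors with this support and these signs. The constants below depend only on $p$ and $\rho$.*

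*(a) If $\rho<2/3$, there are $\alpha_0\in(0,1)$ and $c>0$ such that, whenever $\alpha\ge\alpha_0$ and $|T|\le\rho n$, with probability at least $1-e^{-cn}$ every vector in $\mathcal C$ is recovered.*

*(b) If $\rho>2/3$, there is $c>0$ such that, whenever $m<n$ and $|T|\ge\rho n$, with probability at least $1-e^{-cn}$ some vector in $\mathcal C$ is not recovered.*

*Proof.* By (2) and symmetry,
$$
\sum_iEh_i(X)=\frac\mu2|T|-\mu(n-|T|)=\mu\Big(\frac32|T|-n\Big). \tag{9}
$$

(a) The set $K=\{v\ne0:H(v)\ge0\}$ is a cone, because $H(\lambda v)=\lambda^pH(v)$ for $\lambda>0$. The $h_i$ come from a list of three functions, each continuous away from $0$ and bounded in absolute value by $1+|t|$. Apply Lemma 3 with $\varphi_i=h_i$ and $\eta=\mu(1-3\rho/2)$, and then Lemma 1.

(b) Now (9) is at least $\mu(3\rho/2-1)n$. By (3), $H(u)>0$ with probability at least $1-e^{-cn}$, and Lemma 1 applies. ∎

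Theorems 1 and 2 contain Theorems 5 and 6 of [1], together with the sharpness statements that follow them there.

## IV. A Recovery Bound for Every $m/n<1$

Theorems 7 and 8 of [1] show that a positive sparsity ratio is recoverable at every fixed $\alpha$. This also follows from Lemma 2. The argument combines the volume proof of Kashin's theorem [9], its connection with sparse recovery [14], and monotonicity in $p$ [15]. The resulting constant is explicit but small, and we do not reproduce the numerically optimized curves of [1] or [6].

**Theorem 3.** *Let $\alpha=m/n\in(0,1)$ and $\rho=50^{-2/\alpha}$. With probability at least $1-0.82^n$, every vector with at most $\rho n$ nonzero entries is recovered for every $p\in[0,1]$.*

*Proof.* If recovery fails, Lemma 1 gives a nonzero $v\in V$ and a set $T$ with $|T|\le\rho n$ and $\|v_{T^c}\|_p^p\le\|v_T\|_p^p$. We may assume that $T$ indexes the entries of largest magnitude. If $v_{T^c}\neq0$, rescale so that $\max_{i\notin T}|v_i|=1$. Then
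$$
\|v_{T^c}\|_1\le\|v_{T^c}\|_p^p\le\|v_T\|_p^p\le\|v_T\|_1.
$$
In either case $\|v\|_1\le2\|v_T\|_1$, so by Cauchy–Schwarz $V$ meets the cone
$$
K=\{v\ne0:\|v\|_1\le2\sqrt{\rho n}\,\|v\|_2\}.
$$

Take $L=\rho^{-1/2}$ and $D=\{y:\|y\|_1\le5\sqrt{\rho n}\,\|y\|_2\}$. If $v\in K$ and $\|y-v\|_2\le\|y\|_2/L$, then $\|v\|_2\le2\|y\|_2$ and $\|y\|_1\le\|v\|_1+\sqrt n\|y-v\|_2$. Hence $y\in D$.

The probability $P(u\in D)$ is the fraction of the Euclidean unit ball that lies in $D$. That part lies in an $\ell_1$ ball of radius $5\sqrt{\rho n}$, while the Euclidean ball contains a cube of side $2/\sqrt n$. Using $n!\ge(n/e)^n$, we get
$$
P(u\in D)\le\frac{(10\sqrt{\rho n})^n/n!}{(2/\sqrt n)^n}\le(5e\sqrt\rho)^n.
$$
By Lemma 2, the failure probability is at most
$$
(3L)^{n-m}(5e\sqrt\rho)^n\le(15e)^n\rho^{m/2}=(15e/50)^n<0.82^n. \qquad ∎
$$

The same bound holds for weak recovery, which is implied by strong recovery.

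## V. Sectional Recovery and Weak Recovery by $\ell_1$-minimization

The comparison of exponents in [1] involves two more thresholds. They come from the first and third lines of (2).

**Corollary 1.** *For free signs and any $p\in[0,1]$, both parts of Theorem 2 hold with $1/2$ in place of $2/3$. For fixed signs and $p=1$, part (a) holds for every $\rho\in(0,1)$.*

*Proof.* The mean $\sum_iEh_i(X)$ equals $\mu(2|T|-n)$ in the first case and $-\mu(n-|T|)$ in the second. Use these values in place of (9) in the proof of Theorem 2. ∎

Formula (2) also explains why the weak threshold jumps at $p=1$. When $p=1$, moving an entry away from zero has a cost that does not depend on the size of that entry. When $p<1$, this cost vanishes for large entries.

## VI. Conclusion

The limiting thresholds $\rho^*(p)$, $2/3$, $1/2$ and $1$ all follow from Lemma 3 by computing one-dimensional Gaussian means. One Gaussian vector in the null space proves both directions: it violates the null space condition above the threshold, and below the threshold it would come near any violating vector too often. The only properties of $A$ that we used are that its null space has dimension $n-m$ and a rotation invariant law, so the results hold for every random matrix with these properties.
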